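# Entropy and melting in the N-fermion one-dimensional harmonic trap: bounds for every particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact ground state of $N$ fermions with Coulomb repulsion in a one-dimensional harmonic trap of frequency $\omega_0$ is studied. Caliva and Fuks found for three fermions that strong correlation brings separated density peaks and a growing von Neumann entropy, and they expected both features for any $N$. We prove when, and by how much, each one appears. With $r_s=(\ln N/N^2\omega_0^2)^{1/3}$, we obtain four results:

i) the entropy per particle is $\frac14\ln[1+\min(r_s,\ln N)]+O(1)$;

ii) the purity of the one-body density matrix is of order $[1+\min(r_s,\ln N)]^{-1/4}$;

iii) for $r_s\ge1$, a bulk particle fluctuates by a fraction of order $(\omega_0N\ln N)^{1/6}$ of the spacing;

iv) for $r_s\ge1$, the density contrast diverges exactly when $\omega_0N\ln N\to0$, and it vanishes when $\omega_0N\ln N\to\infty$.

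All constants are independent of $N$, $\omega_0$ and the spin state. No harmonic approximation is made. In long chains the two signatures separate: the entropy can be arbitrarily large while the density contrast is arbitrarily small.

## I. Introduction

Electrons in elongated quantum dots and ions in linear traps are commonly modeled as repelling particles in a one-dimensional parabola. Opening the trap takes such a system from a Fermi gas to a Wigner molecule. To use it as a model of strong correlation, one needs to know which features of the few-particle problem survive as particles are added.

Caliva and Fuks [1] studied three fermions and proposed four signatures for general $N$:

- $N$ separated density peaks;
- degeneracy of bosonic and fermionic states;
- growth of the von Neumann entropy;
- a spectrum built from normal modes.

For the bare Coulomb potential the second holds at every coupling [2]. At fixed $N$ and $\omega_0\to0$, the fourth is the harmonic approximation [3,4]. The first and the third are the subject of this paper.

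The closest earlier work is that of Kościk [5]. He expressed the infinite-coupling occupation numbers through the normal modes and evaluated the entropy numerically as a function of $N$. Finite couplings have been studied numerically for a few particles [6,7].

For long chains, Dubin [8] obtained the classical spacing, and Morigi and Fishman [9] obtained the phonons. Schulz [10] showed by bosonization that displacement correlations of the uniform gas grow as the square root of a logarithm; see Ref. [11] for recent simulations. The same entropy is a standard measure of correlation in the electron gas [12]. These studies suggest the relevant scales. As far as we know, none gives a law for the entropy of the exact state at large $N$, or errors controlled in both $N$ and the coupling.

In this work we derive such a law, with matching upper and lower bounds. It improves on Refs. [1,5] by covering every particle number and every coupling, including chains in which the fluctuations exceed the spacing.

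The paper is organized as follows. Section II defines the model and states the results. Section III bounds the spacings, the fluctuations and the density. Section IV treats the entropy, Sec. V discusses the correlation regimes, and Sec. VI concludes. Two technical steps are in the appendices.

## II. Separability into ordered sectors

### A. Hamiltonian and units

In atomic units, for $N\ge2$ spin-1/2 fermions,

$$H=\sum_{i}\Big(-\tfrac12\partial_{x_i}^2+\tfrac12\omega_0^2x_i^2\Big)+\sum_{j<k}\frac1{|x_j-x_k|}.\tag{1}$$

We define

$$\Lambda=\ln N,\qquad r_s=\Big(\frac{\Lambda}{N^2\omega_0^2}\Big)^{1/3},\qquad h=r_s^{-1/2},\qquad \kappa=\frac{\Lambda}{N^2}.\tag{2}$$

With $x=r_sy$, the operator $r_sH$ becomes

$$\mathcal H=-\frac{h^2}{2}\Delta+V,\qquad V=\frac\kappa2\sum_i y_i^2+\sum_{j<k}\frac1{|y_j-y_k|}.\tag{3}$$

Lengths are measured in units of $r_s$ from now on. The letters $c$ and $C$ denote positive universal constants that may change from line to line. We often use $\Lambda\ge\ln2$.

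### B. Degeneracy of the ground state

A state of finite energy must vanish when two positions coincide, because $1/|y|$ is not integrable. The problem therefore splits into $N!$ identical Dirichlet problems, one for each ordering [2].

Let $\psi>0$ be the normalized ground state in the sector $\mathcal C_N=\{y_1<\dots<y_N\}$. Every fermionic ground state $\Psi$ is the antisymmetric extension of $\psi\chi$, where $\chi$ is an arbitrary $N$-spin state. Our results hold for all of them.

Brackets denote averages with $\psi^2$. We use the following notation:

- $m_i$, $\sigma_i^2$ and $\rho_i$ are the mean, variance and probability density of $y_i$, and $\rho=\sum_i\rho_i$ is the particle density.
- $y_{jk}=y_k-y_j$ and $m_{jk}=m_k-m_j$.
- $q_i=y_{i+1}-y_i$ is the $i$th gap, and $d_i=\langle q_i\rangle$.
- $\nu_i=\min(i,N+1-i)$ is the rank of particle $i$ counted from the nearer end.

### C. Entropy and localization laws

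Let $\gamma$ be the one-body density matrix of $\Psi$, including spin. Its occupation numbers satisfy $0\le\eta_k\le1$ and $\sum_k\eta_k=N$. The entropy of Ref. [1], with the sign that makes it nonnegative, and the purity are

$$s=-\frac1N\sum_k\eta_k\ln\eta_k,\qquad P=\frac1N\sum_k\eta_k^2.\tag{4}$$

Jensen's inequality gives $s\ge-\ln P\ge0$.

**Theorem 1.** *Let $Z=1+\min(r_s,\ln N)$. For all $N\ge2$, all $\omega_0>0$ and every ground state,*

$$\tfrac14\ln Z-C\;\le\;-\ln P\;\le\; s\;\le\;\tfrac14\ln Z+C.\tag{5}$$

**Theorem 2.** *Let $r_s\ge1$ and $\lambda=(\ln N/r_s)^{1/4}=(\omega_0N\ln N)^{1/6}$. For every gap and every particle,*

$$c\le d_i\le C\,(N/\nu_i)^{2/3},\tag{6}$$

$$c\,\lambda^2\le\sigma_i^2\le C\lambda^2\,N/\nu_i .\tag{7}$$

*The density contrast $\mathcal V=N^{-1}\int|\rho'|\,dy$ satisfies*

$$c/\lambda-C\le\mathcal V\le C/\lambda.\tag{8}$$

*Moreover, $\rho$ has at least $N(1-C\lambda^2)$ separate peaks, each at least twice as high as the valleys on its two sides.*

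Equation (6) identifies $r_s$ as the bulk spacing in Bohr radii, up to a constant factor. Equation (7) identifies $\lambda$ as the Lindemann ratio. Note that $\lambda^2=h\sqrt\Lambda$.

The form of Eq. (5) has a simple reading. A particle has momentum spread $h^{-1/2}$ and position spread $\lambda$. A position spread beyond one spacing adds no entropy, because the particles are identical. The phase-space area per particle is then $h^{-1/2}\min(\lambda,1)=\min(r_s,\Lambda)^{1/4}$. The next two sections supply the proof.

## III. Analytic bounds in the correlated regime

Throughout this section $r_s\ge1$, so $h\le1$. We also use auxiliary chains of $n$ particles with the *same* $h$ and $\kappa$. Their ground-state energies are $E_n$ and their mean gaps are $d^{(n)}_j$.

### A. Path integral

Take $M\ge3$ periodic time slices $y^t\in\mathcal C_n$, with step $\tau=\beta/M$ and weight $e^{-\mathcal A}$, where

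$$\mathcal A=\sum_{t}\Big[\frac{|y^{t+1}-y^t|^2}{2h\tau}+\frac\tau hV(y^t)\Big].\tag{9}$$

By the Feynman–Kac formula, the law of one slice tends to the ground-state law when $M\to\infty$ and then $\beta\to\infty$.

The potential is convex in the ordered sector. Hence the weight, its linear marginals and their limits are log-concave [13], and the moments converge as well.

We need some standard facts [14]. A log-concave density $f$ on the line, with mean $m$ and variance $\sigma^2$, is unimodal and satisfies

$$f(y)\le \frac C\sigma\, e^{-c|y-m|/\sigma},\qquad f(m)\ge\frac c\sigma .\tag{10}$$

A positive log-concave variable $\xi$ satisfies $\langle\xi^3\rangle\le C\langle\xi\rangle^3$.

### B. Mean spacings

A product of bumps of width $b/2$, placed a distance $b$ apart, gives for any $h$ and $n\ge2$

$$E_n\le Cn\big(h^2b^{-2}+\kappa n^2b^2+b^{-1}\ln n\big).\tag{11}$$

For $h\le1$ and $2\le n\le3N$ we choose $b_n=(N/n)^{2/3}$, so that

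$$E_n\le Cn\Lambda/b_n.\tag{12}$$

The following comparison turns this global bound into a bound on each gap. It adapts the monotonicity of gaps known for Dyson's Brownian motion [15], and it is proved in Appendix A.

**Lemma.** *Adding particles at either end of the chain shrinks every mean gap. For $2\le n\le n'$, $0\le l\le n'-n$ and $1\le j<n$,*

$$d^{(n')}_{l+j}\le d^{(n)}_j.\tag{13}$$

*Upper bound in Eq. (6).* In the $n$-particle chain, Eq. (12) gives $\sum_jm_j^2\le2E_n/\kappa\le Cn^3b_n^2$. On the other hand,

$$n\sum_j m_j^2\ge\sum_{j<k}m_{jk}^2\ge c\,n^4\big(\min_j d_j^{(n)}\big)^2 .$$

Hence $\min_jd_j^{(n)}\le Cb_n$.

Now take $n=\min(i,N-i)+1$, which is at least $\nu_i$. Gap $i$ of the $N$-particle chain can occupy any position inside a block of $n$ consecutive particles. By Eq. (13), $d_i\le\min_jd^{(n)}_j\le C(N/\nu_i)^{2/3}$. The same argument applies to the chain of $N-1$ particles. In both chains the mean gaps add up to at most $CN$.

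*Lower bound in Eq. (6).* Equation (13) gives $d^{(3N)}_j\le d_i$ for all $N\le j\le2N$. By Jensen's inequality, the Coulomb energy of the $3N$-particle chain is then at least

$$\sum_{N\le j<k\le2N}\frac1{(k-j)\,d_i}\ge \frac{cN\Lambda}{d_i}.$$

Since $E_{3N}\le CN\Lambda$, we obtain $d_i\ge c_0$. We keep the name $c_0\le1$ for this universal constant.

### C. Kinetic and local energies

Use as a trial state a product of even bumps supported in $|y_i-m_i|\le c_0\sqrt h/4$. Its kinetic energy is at most $CNh$. In the Taylor expansion of $V$ about $m$, the linear terms average to zero. The remainder is at most $Ch\big(\kappa N+\sum_{j<k}m_{jk}^{-3}\big)\le CNh$.

Thus $E_N\le V(m)+CNh$. Convexity gives $\langle V\rangle\ge V(m)$ in the true ground state, and therefore

$$\Pi^2:=\frac1N\sum_i\|\partial_i\psi\|^2\le \frac Ch.\tag{14}$$

Next we bound the addition energy. In the $(N-1)$-particle chain,

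$$|y_{N-1}|\le(y_{N-1}-y_1)+\min_j|y_j|.$$

Both terms have mean square at most $CN^2$. For the first, this follows from Sec. III B and log-concavity. For the second, it follows from $E_{N-1}\le E_N\le CN\Lambda$.

Multiply the ground state of that chain by a real normalized bump in $y_N-y_{N-1}\in[N,2N]$. This costs at most $Ch^2/N^2$ in kinetic energy, $1$ in Coulomb energy and $C\kappa N^2$ in trap energy. Hence

$$\mu:=E_N-E_{N-1}\le C\Lambda.\tag{15}$$

Let $w$ be a real smooth function of compact support, and write $w_j=w(y_j)$. The ground-state identity

$$\langle f\psi,(\mathcal H-E_N)f\psi\rangle=\tfrac{h^2}2\langle|\nabla f|^2\rangle$$

applies with $f=w_j$. At fixed $y_j$, the other particles have energy at least $E_{N-1}$, an observation familiar from ionization bounds [16]. Summing over $j$ gives

$$\sum_j\Big[\frac{h^2}2\|\partial_j(w_j\psi)\|^2+\sum_{k\ne j}\Big\langle\frac{w_j^2}{|y_{jk}|}\Big\rangle\Big]\le\int\Big(\mu w^2+\frac{h^2}2w'^2\Big)\rho\,dy.\tag{16}$$

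### D. Upper bound on the fluctuations

We compare the exact state with a harmonic chain, following the method of Brascamp, Lieb and Lebowitz [17]. For a sufficiently small universal $c$, the covariance matrix of the positions satisfies

$$\operatorname{Cov}(y)\le\frac h2K^{-1/2},\qquad v\cdot Kv=\kappa|v|^2+c\sum_{j<k}\frac{(v_k-v_j)^2}{m_{jk}^3}.\tag{17}$$

To prove this, we use the Brascamp–Lieb inequality [13]. For a weight $e^{-\mathcal A}$ with $\mathcal A''>0$ on a convex domain, the variance of a linear function $e\cdot y$ is at most the mean of $e\cdot(\mathcal A'')^{-1}e$.

Here $\mathcal A''=A_0+\sum_aW_au_au_a^{T}$, where $A_0>0$ is the constant kinetic and trap part. The index is $a=(t,j,k)$, with $u_a\cdot y=y^t_{jk}$ and $W_a=2\tau/[h(y^t_{jk})^3]$. Minimizing a quadratic form under a linear constraint gives

$$e\cdot(\mathcal A'')^{-1}e=\min\Big\{f\cdot A_0^{-1}f+\sum_a \frac{g_a^2}{W_a}\;:\;f+\sum_ag_au_a=e\Big\}.$$

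The mean of a minimum is at most the minimum of the mean. So we may replace $W_a^{-1}$ by its mean, which is at most $C(h/\tau)\langle y^t_{jk}\rangle^3$.

The result is the covariance of a Gaussian path integral with time-independent springs. As $M\to\infty$ and $\beta\to\infty$, its equal-time block tends to $\frac h2K^{-1/2}$. This proves Eq. (17).

The map $K\mapsto K^{-1/2}$ is operator decreasing, so discarding springs preserves the bound. Keeping only the spring $(j,k)$ gives

$$\operatorname{Var}(y_{jk})\le Ch\,m_{jk}^{3/2}.\tag{18}$$

Keeping all the springs in a block around particle $i$ gives $(K^{-1/2})_{ii}\le C\sqrt\Lambda\,N/\nu_i$, as shown in Appendix B. This is the upper bound in Eq. (7).

### E. Overlap between neighboring particles

We show that

$$\rho(y)\le C+\sum_{i:\,|y-m_i|<1}\rho_i(y).\tag{19}$$

Let $m_j$ be the mean position closest to $y$, and consider the particles with $r_i=|y-m_i|\ge1$. Then $|m_i-m_j|\le2r_i$, so Eq. (18) gives $|\sigma_i-\sigma_j|\le Cr_i^{3/4}$. Each unit interval contains at most $C$ mean positions. There are two cases.

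- If $\sigma_j/2\le\sigma_i\le2\sigma_j$, Eq. (10) bounds the total contribution by $C\sum_{k\ge1}\sigma_j^{-1}e^{-ck/\sigma_j}\le C$.
- Otherwise $\sigma_i\le2|\sigma_i-\sigma_j|\le Cr_i^{3/4}$. Then $\rho_i(y)\le C\sigma_i^3r_i^{-4}\le Cr_i^{-7/4}$, which is summable.

This proves Eq. (19). Integrating it over an interval $I$ gives

$$\int_I\rho\,dy\le C|I|\qquad(|I|\ge1).\tag{20}$$

### F. Lower bound on the fluctuations

We use the uncertainty-principle method of Pitaevskii and Stringari [18], applied on many length scales at once. For real smooth $\phi$ of compact support, write $\phi_j=\phi(y_j)$ and define

$$\zeta_\phi=\sum_j\big(\phi_j\partial_j+\tfrac12\phi_j'\big)\psi .$$

Since $\psi$ vanishes on the boundary, integration by parts gives

$$\langle f\psi,\zeta_\phi\rangle=-\tfrac12\sum_j\langle\phi_j\,\partial_jf\rangle.\tag{21}$$

In particular $\zeta_\phi\perp\psi$. Let $G=\mathcal H-E_N$. The variational formula for $G^{-1}$, the ground-state identity and the Cauchy–Schwarz inequality give

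$$\langle\zeta_\phi,G^{-1}\zeta_\phi\rangle=\sup_{f\in C_c^\infty(\mathcal C_N)}\frac{\langle f\psi,\zeta_\phi\rangle^2}{\frac{h^2}2\langle|\nabla f|^2\rangle}\le\frac1{2h^2}\int\phi^2\rho\,dy.\tag{22}$$

To bound $\langle\zeta_\phi,G\zeta_\phi\rangle$, deform each coordinate by $y\mapsto y+\epsilon\phi(y)$. For small $\epsilon$ this preserves the ordering. Define the normalized state $\psi_\epsilon$ by

$$\psi_\epsilon(y_1+\epsilon\phi_1,\dots,y_N+\epsilon\phi_N)\prod_j(1+\epsilon\phi_j')^{1/2}=\psi(y).$$

Then $(\psi_\epsilon-\psi)/\epsilon\to-\zeta_\phi$ in $L^2$. The energy of $\psi_\epsilon$ is

$$\frac{h^2}2\sum_j\int\frac{1}{(1+\epsilon\phi_j')^2}\Big(\partial_j\psi-\frac{\epsilon\phi_j''\,\psi}{2(1+\epsilon\phi_j')}\Big)^2+\big\langle V(y_1+\epsilon\phi_1,\dots)\big\rangle .$$

It is smooth in $\epsilon$ and minimal at $\epsilon=0$. Its excess over $E_N$ is the form of $G$ evaluated on $\psi_\epsilon-\psi$. By lower semicontinuity of this form, $\langle\zeta_\phi,G\zeta_\phi\rangle$ is at most the coefficient of $\epsilon^2$:

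$$\begin{aligned}\langle\zeta_\phi,G\zeta_\phi\rangle\le{}&\frac{h^2}2\sum_j\int\Big[3\phi_j'^2(\partial_j\psi)^2+3\phi_j'\phi_j''\psi\,\partial_j\psi+\tfrac14\phi_j''^2\psi^2\Big]\\&+\frac\kappa2\int\phi^2\rho\,dy+\sum_{j<k}\Big\langle\frac{(\phi_k-\phi_j)^2}{y_{jk}^3}\Big\rangle .\end{aligned}\tag{23}$$

Fix a particle $i$. Let $\varphi$ be a fixed smooth function with $0\le\varphi\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Put $\phi^L(y)=\varphi((y-m_i)/L)$ for $1\le L\le2N$, and write $\zeta_L$ for the corresponding vector.

The function $w=\phi^{2L}$ equals 1 on the support of $\phi^L$. Therefore

$$|\phi_j^{L\prime}\,\partial_j\psi|\le\frac CL|\partial_j(w_j\psi)|,\qquad \frac{(\phi^L_k-\phi^L_j)^2}{y_{jk}^3}\le\frac{C}{L^2}\,\frac{w_j^2+w_k^2}{y_{jk}}.$$

Insert these in Eq. (23), and use Eqs. (15), (16), (20) and $\kappa L^2\le4\Lambda$. Together with Eq. (22), this gives

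$$\langle\zeta_L,G\zeta_L\rangle\le\frac{C\Lambda}L,\qquad\langle\zeta_L,G^{-1}\zeta_L\rangle\le\frac{CL}{h^2}.\tag{24}$$

By Cauchy–Schwarz, $|\langle\zeta_L,\zeta_{L'}\rangle|\le Ch^{-1}\sqrt{\Lambda L/L'}$ for $L\le L'$. Widely separated scales are thus almost orthogonal.

Let $\phi$ be the average of $\phi^L$ over the powers of two in $[\sqrt N,2N]$. There are $J\ge\Lambda/2$ of them. Summing the geometric series gives

$$\|\zeta_\phi\|^2\le \frac{C\sqrt\Lambda}{hJ}\le\frac C{\lambda^2}.$$

If $\sigma_i\le\sqrt N/2$, Chebyshev's inequality gives $\langle\phi(y_i)\rangle\ge3/4$. Equation (21) with $f=y_i-m_i$ then yields $3/8\le\sigma_i\|\zeta_\phi\|$, so $\sigma_i\ge c\lambda$. If instead $\sigma_i>\sqrt N/2$, the same conclusion follows from $\lambda\le\Lambda^{1/4}$. This completes Eq. (7).

### G. Ground-state density

Equations (7), (10) and (19) give

$$\rho_{\max}:=\sup_y\rho(y)\le C(1+1/\lambda).\tag{25}$$

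Each $\rho_i$ is unimodal, so $\int|\rho_i'|=2\sup\rho_i\le C/\lambda$. Summing over $i$ proves the upper bound in Eq. (8).

The intervals $|y-m_i|<c_0/2$ are disjoint. By Eq. (20), each half of such an interval contains a point where $\rho\le C$. At its center, $\rho(m_i)\ge c/\sigma_i$. The particles with $\nu_i\ge N/4$ are at least half of the total and have $\sigma_i\le C\lambda$. This proves the lower bound in Eq. (8).

Finally, the center is at least twice as high as both low points once $\sigma_i$ is below a universal constant. By Eq. (7), this holds for all but $C\lambda^2N$ particles. Theorem 2 is proved.

## IV. von Neumann entropy

### A. Upper bound

Write $\mathsf S[f]=-\int f\ln f$. Frank and Lieb [19] proved that the von Neumann entropy of a density matrix on $L^2(\mathbb R)$ is at most $\mathsf S[f]+\mathsf S[\tilde f]-\ln2\pi$. Here $f$ and $\tilde f$ are its position and momentum densities. Their theorem applies when both are bounded, which holds here because both second moments are finite.

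The entropy of $\gamma/N$ is $s+\ln N$, and tracing out the spin lowers it by at most $\ln2$. A density with second moment $a^2$ has $\mathsf S\le\ln a+C$. With $X^2=N^{-1}\sum_i\langle y_i^2\rangle$, we obtain

$$s\le\ln(X\Pi/N)+C.\tag{26}$$

The mixture inequality $\mathsf S[\rho/N]\le\ln N+N^{-1}\sum_i\mathsf S[\rho_i]$ gives in the same way

$$s\le\frac1N\sum_i\ln(\sigma_i\Pi)+C.\tag{27}$$

*Case $r_s\ge1$.* Equation (12) gives $X\le CN$, and Eq. (14) gives $\Pi\le Cr_s^{1/4}$. Thus Eq. (26) yields $s\le\frac14\ln r_s+C$.

By Eq. (7), $\sigma_i\Pi\le C\Lambda^{1/4}(N/\nu_i)^{1/2}$. Since $N^{-1}\sum_i\ln(N/\nu_i)\le C$, Eq. (27) yields $s\le\frac14\ln\Lambda+C$. Together these are the upper bound in Eq. (5).

*Case $r_s<1$.* Take $b=(1+h^2/\Lambda)^{1/4}$ in Eq. (11). Then $E_N\le CN\Lambda b^2$, so $X\le CNb$.

- If $h^2\ge\Lambda$, then $\Pi^2\le2E_N/(Nh^2)\le C/b^2$.
- If $1<h^2<\Lambda$, then $b\le2$. The variational principle shows that $\Pi$ is nonincreasing in $h$ at fixed $\kappa$. Equation (14) at $h=1$ then gives $\Pi\le C$.

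In both cases Eq. (26) gives $s\le C$. Since $Z\le2$ and $-\ln P\ge0$, all of Eq. (5) holds for $r_s<1$.

### B. Lower bound

It remains to show that $P\le CZ^{-1/4}$ for $r_s\ge1$.

We represent fermionic states by their values on the ordered sector. Let $z$ denote a position $y$ together with a spin. Let $Y$ denote an ordered configuration of $N-1$ particles with their spins. Integrals include spin sums.

Put $\Phi_z=a(z)\Psi$, where $a(z)$ is the annihilation operator. If $z$ becomes the $i$th particle when inserted into $Y$, then $\Phi_z(Y)$ is $(-1)^{i-1}\psi\chi$ evaluated on the enlarged configuration. We have

$$\gamma(z,z')=\int dY\,\Phi_z(Y)\overline{\Phi_{z'}(Y)} .$$

Split $\gamma=\gamma_0+\gamma_++\gamma_+^*$. The part $\gamma_0$ comes from configurations with no particle between $y$ and $y'$. The part $\gamma_+$ comes from those with $y<Y_k<y'$ for some $k$. In terms of Hilbert–Schmidt norms,

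$$\sqrt{NP}\le\|\gamma_0\|_2+2\|\gamma_+\|_2 .$$

*Motion within one gap.* Let $\psi_i(y,Y)$ be $\psi$ with $y$ inserted as particle $i$, and zero if this violates the ordering. By Cauchy–Schwarz in the spins, the Frobenius norm of the spin matrix $\gamma_0(y,y')$ is at most

$$\Gamma(y,y')=\sum_i\int dY\,\psi_i(y,Y)\psi_i(y',Y)\le\rho_{\max},$$

where this integral is over positions only.

For $i\ge2$, put $u=y-Y_{i-1}-d_{i-1}$ and $\delta^2=\operatorname{Var}q_{i-1}$. Then

$$\int dY\Big(\int\psi_i\,dy\Big)^2\le\pi\delta\int dY\,dy\,\Big(1+\frac{u^2}{\delta^2}\Big)\psi_i^2=2\pi\delta .$$

For $i=1$ we use $q_1$ instead. By Eqs. (6) and (18), $\delta\le C(hN/\nu_i)^{1/2}$. Summing over $i$,

$$\|\gamma_0\|_2^2\le\rho_{\max}\iint\Gamma\le CN\sqrt h\,\rho_{\max}.\tag{28}$$

*Motion past other particles.* The part $\gamma_+$ involves a sum over all distances, which we control with the Pauli principle. The idea is that removing a particle at $y$ leaves a double gap there. Removing one farther away leaves a double gap at $y$ only if $\Psi$ already had one.

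Fix $y$, and let $\ell$ be the number of particles to its left, so that $Y_\ell<y<Y_{\ell+1}$. Define

$$(B_yf)(Y)=\int_{y'>Y_{\ell+1}}f(z')\,\Phi_{z'}(Y)\,dz',$$

with value zero if no particle of $Y$ lies to the right of $y$. Then $\gamma_+(z,\cdot)=B_y^*\Phi_z$.

Let $g$ be any indicator function of $(\ell,Y_\ell,Y_{\ell+1})$. We claim the operator-norm bound

$$\|gB_y\|^2\le\langle g\rangle,\tag{29}$$

where on the right $g$ is evaluated on the $N$-particle configuration.

To see this, freeze $\ell$ and the positions and spins of the first $\ell+1$ particles. The remaining particles form an unnormalized fermionic state on the half-line $y'>Y_{\ell+1}$. Up to a sign, $B_yf$ is the result of applying an annihilation operator to this state. That operator has norm at most $\|f\|$. Multiplying by $g$, integrating over the frozen variables and summing over $\ell$ proves Eq. (29). In particular $\|B_y\|\le1$.

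Let $\mathcal B$ be the set of $\ell$ with $1\le\ell\le N-2$ and $\nu_\ell\ge\sqrt hN$. Choose $g_y$ to be the indicator of

$$\ell\in\mathcal B\quad\text{and}\quad Y_{\ell+1}-Y_\ell>d_\ell+c_0/2 .$$

Write $\Phi_z=g_y\Phi_z+(1-g_y)\Phi_z$ and apply Eq. (29). Integration over $z$ gives

$$\|\gamma_+\|_2^2\le2\rho_{\max}\int\langle g_y\rangle\,dy+2\int\|(1-g_y)\Phi_z\|^2dz.\tag{30}$$

The first integral is the mean total length of the oversized gaps. Since $d_\ell\ge c_0$, an oversized gap satisfies $q_\ell\le Cd_\ell(q_\ell-d_\ell)^2$. By Eqs. (6) and (18), the integral is at most

$$C\sum_{\ell\in\mathcal B}h\,d_\ell^{5/2}\le Ch\sum_{\ell\in\mathcal B}(N/\nu_\ell)^{5/3}\le CNh^{2/3}.$$

The second integral is the mean number of particles whose removal leaves $g_y=0$. Removing particle $\ell+1$ leaves the gap $q_\ell+q_{\ell+1}$, whose mean is at least $d_\ell+c_0$.

For $\ell\in\mathcal B$, Chebyshev's inequality and Eq. (18) bound the probability that $g_y=0$ by $ChN/\nu_\ell\le C\sqrt h$. At most $2\sqrt hN+2$ values of $\ell$ lie outside $\mathcal B$. The second integral is therefore at most $C(N\sqrt h+1)$.

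Combining Eqs. (25), (28) and (30), and using $h^{2/3}\le\sqrt h$, we find

$$P\le C\sqrt h\,\Big(1+\frac1\lambda\Big)+\frac CN\le C\big(r_s^{-1/4}+\Lambda^{-1/4}\big)\le CZ^{-1/4}.$$

Theorem 1 is proved.

## V. Correlation regimes and quantum observables

The two theorems distinguish three regimes.

| Regime | Entropy $s$ | Density contrast $\mathcal V$ |
|---|---|---|
| $r_s\le1$ | $O(1)$ | not covered by Theorem 2 |
| $1\ll r_s\ll\ln N$ | $\frac14\ln r_s+O(1)$ | tends to zero |
| $r_s\gg\ln N$ | $\frac14\ln\ln N+O(1)$ | of order $(r_s/\ln N)^{1/4}$ |

The middle regime does not exist for a few particles. There the two signatures of Ref. [1] separate: the entropy is large although the density has no sharp peaks. The contrast, and not the number of maxima, is the useful observable, because even free polarized fermions show $N$ shallow ripples.

The entropy saturates, and the crystal forms, on the same scale $\omega_0N\ln N\sim1$. Opening the trap further sharpens the peaks without limit, but changes $s$ only by a bounded amount. This also fixes the large-$N$ behavior of the infinite-coupling entropy of Ref. [5]. With $\gamma$ normalized to unit trace, it is

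$$\ln N+\tfrac14\ln\ln N+O(1).$$

In a fixed and sufficiently weak trap, $s$ is not monotonic in $N$. It is $O(1)$ at $N=2$ and again for very large $N$. Maximizing Eq. (5) over $N$ shows that in between it reaches $\frac14\ln\ln(1/\omega_0)+O(1)$.

The purity bound also limits active-space calculations. By Cauchy–Schwarz, any $R$ orthonormal spin orbitals hold at most $\sqrt{RNP}$ particles. Holding half of the particles thus requires $R\ge cNZ^{1/4}$.

## VI. Conclusions

We have established the localization and entropy signatures of Ref. [1] for every particle number, and found their ranges of validity. The entropy per particle equals $\frac14\ln[1+\min(r_s,\ln N)]$ up to a universal additive constant. For $r_s\ge1$, the Wigner molecule becomes sharp exactly when $\omega_0N\ln N\to0$. Both statements concern the exact ground state and hold for every spin state.

We have not evaluated the constants, so the results give scaling laws and not numerical values for three particles. They apply to the bare Coulomb potential. The soft-Coulomb potential simulated in Ref. [1] allows tunneling between orderings and is not convex at short distance, so it needs a different argument. We also do not determine the bounded term in Eq. (5), or the true rate at which the contrast vanishes for large $\lambda$.

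## Appendix A: Comparison of chains of different length

Fix $M$ and $\beta$. We sample Eq. (9) with the Langevin equation

$$dy=-\nabla\mathcal A\,du+\sqrt2\,dW$$

in an auxiliary time $u$. In this appendix, primed constants may depend on all parameters.

*The process is well defined.* Let $r$ be the smallest gap over all slices. Then $\Delta\mathcal A\le C'(1+r^{-3})$.

Sum $\partial\mathcal A/\partial y^t_j$ over the particles to the left of that gap. Their mutual forces cancel, and all forces across the gap have the same sign. Hence $|\nabla\mathcal A|\ge c'r^{-2}-C'|y|$, and therefore

$$\Delta\mathcal A-|\nabla\mathcal A|^2\le C'(1+\mathcal A).$$

Since $\mathcal A$ diverges at the boundary and at infinity, it is a Lyapunov function, and the process never leaves the ordered sector.

The weight $e^{-\mathcal A}$ is invariant. As $\mathcal A''\ge\kappa\tau/h$, two solutions with the same noise approach each other exponentially. The law of the process thus converges to this weight.

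*The gap equations are cooperative.* The drift of the gap $q_j^t$ is

$$\frac{q_j^{t+1}+q_j^{t-1}-2q_j^t}{h\tau}+\frac\tau h\Big\{-\kappa q_j^t+\frac2{(q_j^t)^2}-\sum_{k\ne j,j+1}\Big[\frac1{r_k^2}-\frac1{(r_k+q_j^t)^2}\Big]\Big\}.$$

Here $r_k$ is the distance, in slice $t$, from particle $k$ to the nearer end of the gap. It is a sum of other gaps. Each square bracket is positive and decreasing in $r_k$. The drift is therefore nondecreasing in every other gap, and extra particles only lower it.

*Coupling.* Run the $n$-particle chain and particles $l+1,\dots,l+n$ of the $n'$-particle chain with the same noise and the same initial positions. Let $D$ be the vector of gaps of the longer chain in this block, minus the gaps of the shorter chain.

The noise cancels in $D$. By the mean value theorem, $\dot D\le A(u)D$ componentwise, where $A(u)$ is continuous and has nonnegative off-diagonal entries. Such a matrix has an entrywise nonnegative propagator. Since $D(0)=0$, we have $D(u)\le0$ for all $u$.

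Letting $u\to\infty$ orders the stationary gaps stochastically, and hence orders their means. The limits $M\to\infty$ and $\beta\to\infty$ give Eq. (13).

## Appendix B: Fluctuation of one site of the comparison chain

By reflection symmetry, we may take $i\le(N+1)/2$. Consider the block $i,\dots,i+n-1$ with $n=\lceil\nu_i/2\rceil$. All its sites have $\nu_j\ge\nu_i/2$. By Eq. (6), its mean gaps are at most $\bar d=C(N/n)^{2/3}$. Relabeling its sites $1,\dots,n$, we have

$$v\cdot Kv\ge\kappa|v|^2+\frac c{\bar d^{\,3}}\sum_{1\le j<k\le n}\frac{(v_k-v_j)^2}{(k-j)^3}.$$

Extend $v$ to a ring of $2n$ sites by $v_{2n+1-j}=v_j$. Each pair $j<k$ has four images, all at ring distance at least $k-j$. The last sum is thus at least

$$\frac14\sum_{j=1}^{2n}\sum_{r=1}^{n-1}\frac{(v_{j+r}-v_j)^2}{r^3}.$$

This form is diagonal in the basis $\cos[\pi p(j-\frac12)/n]$, with $p=0,\dots,n-1$. The normalized basis vectors have squared entries at most $2/n$. For $p\ge1$, keeping only the terms with $r\le n/p$ shows that the eigenvalue satisfies

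$$2\sum_{r=1}^{n-1}\frac{\sin^2(\pi pr/2n)}{r^3}\ge c\Big(\frac pn\Big)^2\ln\frac{en}p .$$

Operator monotonicity now gives

$$(K^{-1/2})_{ii}\le\frac1{n\sqrt\kappa}+C\bar d^{\,3/2}\sum_{p=1}^{n-1}\frac1{p\sqrt{\ln(en/p)}}\le\frac{N}{n\sqrt\Lambda}+C\,\frac Nn\sqrt{\ln(en)} .$$

The right side is at most $C\sqrt\Lambda\,N/\nu_i$, as required.
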